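\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ext}[1]{\llbracket #1 \rrbracket}
\newcommand{\Esc}{\exists^{r\text{-sc}}}
\newcommand{\Asc}{\forall^{r\text{-sc}}}

\title{A Short Proof of Gaifman's Theorem in Semiring Semantics}
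\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In semiring semantics, a first-order sentence takes its value in a commutative semiring, and classical normal forms need not preserve this value. Bizi\`ere, Gr\"adel and Naaf showed, by a long elimination of quantifier alternations, that sentences nevertheless have Gaifman normal forms over all min-max and lattice semirings.

We give a short proof of their theorem. After a reduction to two-valued structures and an application of compactness, it remains to pair up connected components of two saturated structures. The two kinds of basic local sentences supply Hall's marriage condition on the two sides, and a finite matching then yields a winning strategy in an Ehrenfeucht--Fra\"{\i}ss\'e game. No computation with radii is needed. The proof also shows that the normal form is computable and adds no negations.
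\end{abstract}

\section{Introduction}

Semiring semantics grew out of the study of \emph{provenance} in databases \cite{GKT07,GT17}. Atomic facts are annotated by elements of a commutative semiring, and the annotations are propagated through a formula by adding over alternatives and multiplying over joint requirements. In a \emph{min-max semiring}, these operations are the maximum and minimum of a linear order, whose elements may stand for levels of access to the data. Classically equivalent sentences can receive different values, so each classical normal form has to be examined anew.

This paper is concerned with \emph{Gaifman's normal form} \cite{Gai82}. It writes a sentence as a Boolean combination of basic local sentences, each saying that some number of elements lie far apart and have neighbourhoods with a given property. Bizi\`ere, Gr\"adel and Naaf \cite{BGN23} proved that such a normal form exists over min-max and lattice semirings. They also located the difficulty: the construction must not introduce negations, and so cannot use the case distinctions of the classical proofs. Their argument passes through a chain of intermediate normal forms, repeatedly clusters tuples at growing radii, and twice repairs a tuple of witnesses by an iterative procedure. We know of no other proof.

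Our aim is to give a simpler one. We work in saturated structures, where being arbitrarily far apart amounts to lying in different connected components. Without negation, local formulae only tell us that one component satisfies \emph{at least} the properties of another. A component may thus have several possible partners, and choosing between them is a bipartite matching problem. The main observation is that the basic local sentences give Hall's condition for this problem. In this way we recover the following results of \cite{BGN23}.
\begin{enumerate}[label=(\arabic*)]
\item Each first-order sentence has a Gaifman normal form that is valid in all min-max semirings.
\item This normal form is also valid in all lattice semirings, and it can be computed.
\item It is valid in Boolean semantics as well, and it uses a relation positively (negatively) only if the given sentence does.
\end{enumerate}

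Result (1) is proved in Section~\ref{sec:main}, and (2) and (3) are read off in Section~\ref{sec:strong}. We use no earlier locality theorem, only textbook facts that are stated where they are needed. The algorithm in (2) is a proof search. Unlike the rewriting procedure of \cite{BGN23}, it gives no explicit bound on the size of the normal form.

Several ingredients have precedents. The reduction to two-valued structures follows \cite[Sect.~7]{BGN23} and rests on the separating homomorphisms of \cite{GM21}. Deriving a normal form from a game between two structures is the scheme of the classical proof in \cite{EF99}. Dawar, Grohe, Kreutzer and Schweikardt \cite{DGKS06} used a one-sided game to prove (3) for a single unary relation. Infinitary proofs of classical locality theorems are due to Lindell, Towsner and Weinstein \cite{LTW15} and to Dittmann \cite{Dit13}, from whom we take the idea of comparing saturated structures component by component. What we add is the treatment of the one-sided comparison as a matching problem. Other refinements of Gaifman's theorem concern existential sentences \cite{GW04,Lop22} and the preservation of rank \cite{DT26,GS26}.

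\section{Semiring Semantics}

We recall the setting of \cite{BGN23}. Throughout, $\tau$ is a finite relational signature, universes are non-empty, and formulae are in negation normal form.

A \emph{lattice semiring} $(K,+,\cdot,0,1)$ is a bounded distributive lattice with $0\neq1$, where $+$ is the join and $\cdot$ is the meet. It is a \emph{min-max semiring} if its order is linear. The two-element case is the Boolean semiring $\mathbb B=\{\bot,\top\}$.

A \emph{$K$-interpretation} $\pi$ over a finite universe $A$ assigns an element of $K$ to each literal $R\bar a$ and $\neg R\bar a$, where $R\in\tau$ and $\bar a$ is a tuple over $A$. As in \cite{BGN23}, we require all interpretations to be \emph{model-defining} and to \emph{track only positive information}. Together, these two conditions say that
\begin{equation}\label{eq:conv}
\pi(\neg R\bar a)=1 \ \text{ if } \pi(R\bar a)=0,
\qquad
\pi(\neg R\bar a)=0 \ \text{ otherwise.}
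\end{equation}
The value $\pi\ext{\phi(\bar a)}$ of a formula is defined inductively. Relational literals are evaluated by $\pi$, and equalities and inequalities have value $1$ if true and $0$ if false. The connectives $\lor$ and $\land$ are evaluated by $+$ and $\cdot$, and the quantifiers $\exists$ and $\forall$ by the sum and the product over $A$. Two sentences are \emph{minmax-equivalent} (\emph{lattice-equivalent}) if they have the same value in every interpretation into a min-max semiring (lattice semiring).

\begin{definition}[Gaifman graph]
The graph $G(\pi)$ has vertex set $A$, and it joins two distinct elements if both occur in some atom $R\bar a$ with $\pi(R\bar a)\neq0$. We denote its distance function by $d$, with $d(a,b)=\infty$ between different components, and put $B_r(a)=\{b: d(a,b)\le r\}$. A tuple is \emph{$r$-scattered} if its entries have pairwise distance greater than $2r$.
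\end{definition}

\section{Local Formulae and Local Sentences}

The usual formulae for distances would pick up the values of the facts along a path. For this reason, \cite{BGN23} builds distances into the quantifiers. The \emph{ball quantifiers} $\exists z{\in}B_s(y)$ and $\forall z{\in}B_s(y)$, for distinct variables $z,y$, take the sum and the product over the ball of radius $s$ around $y$. The \emph{scattered quantifiers} $\Esc\bar y$ and $\Asc\bar y$ take the sum and the product over all $r$-scattered tuples. We reserve $\FO(\tau)$ for formulae without these additional quantifiers.

\begin{definition}[Local formula]
A formula is \emph{local} if it is obtained from literals, including equalities and inequalities, using $\land$, $\lor$ and ball quantifiers. Passing repeatedly from a bound variable to the centre of its ball, one arrives at a free variable. The formula is \emph{$r$-local} if the radii along each such chain add up to at most $r$.
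\end{definition}

All we need to know about radii is that a local formula is $r$-local for every sufficiently large~$r$.

\begin{definition}[Local sentence]
For $n\ge1$ and an $r$-local formula $\theta(x)$, the sentences
\[
\Esc(y_1,\dots,y_n)\bigwedge_{j\le n}\theta(y_j)
\qquad\text{and}\qquad
\Asc(y_1,\dots,y_n)\bigvee_{j\le n}\theta(y_j)
\]
are called (\emph{existential} and \emph{universal}) \emph{basic local sentences}. A \emph{local sentence} is built from basic local sentences using $\land$ and $\lor$.
\end{definition}

Taking $n=1$ and $\theta=(x=x)$ or $\theta=(x\neq x)$ gives existential basic local sentences for \emph{true} and \emph{false}. These serve as the empty conjunction and the empty disjunction.

\section{Gaifman's Theorem via Matchings}\label{sec:main}

We now prove the main theorem of \cite{BGN23}.

\begin{theorem}[Gaifman normal form]\label{thm:main}
For each sentence $\psi\in\FO(\tau)$ there is a local sentence $\gamma$ such that $\psi$ and $\gamma$ are minmax-equivalent.
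\end{theorem}

Fix $\psi$, and let $m\ge1$ be at least its quantifier rank. Let $\Lambda\subseteq\{R,\neg R:R\in\tau\}$ be the set of signed relation symbols that occur in literals of $\psi$. In this section, a \emph{literal} is an equality, an inequality, or a relational literal with signed symbol in $\Lambda$, and all local formulae and local sentences are built from such literals. The restriction to $\Lambda$ has no effect on the argument, but it will give result (3).

\subsection{Toolbox}

We collect four standard tools: a reduction to two truth values, a game, saturated structures and matchings.

\paragraph{Thresholds.}
In a min-max semiring, the value of a sentence is determined by the thresholds it reaches. If we declare a literal true when its value reaches a given threshold, then $R\bar a$ and $\neg R\bar a$ may both become false, while distances must still be measured in the original graph. We therefore record positive literals, negative literals and the graph separately.

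\begin{definition}[Split structure]
A \emph{split structure} $\fA$ is a classical structure, finite or infinite, that consists of an undirected graph $(A,G)$ and, for each $R\in\tau$, two relations $R^+,R^-$ of the same arity as $R$, such that
\begin{equation}\label{eq:split}
\text{if $\bar a$ has two distinct non-adjacent entries, then $\bar a\notin R^+$ and $\bar a\in R^-$.}
\end{equation}
We evaluate formulae in $\fA$ by reading $R\bar x$ as $R^+\bar x$, reading $\neg R\bar x$ as $R^-\bar x$, and measuring distances in $(A,G)$. A \emph{component} of $\fA$ is the substructure induced by a connected component of $(A,G)$. It is again a split structure.
\end{definition}

Split structures are the models of a single first-order sentence. Moreover, $d(x,y)\le r$ is first-order definable from $G$ for each $r$, so all our formulae become ordinary first-order formulae about split structures. Classical model theory thus applies.

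\begin{lemma}[Threshold]\label{lem:threshold}
If $\psi$ and a local sentence $\gamma$ hold in the same split structures, then they are lattice-equivalent, and in particular minmax-equivalent.
\end{lemma}

\begin{proof}
Suppose that $\pi\ext\psi\neq\pi\ext\gamma$ for some interpretation $\pi$ into a lattice semiring $K$. Choose a semiring homomorphism $h\colon K\to\mathbb B$ that separates these two values. In a min-max semiring, let $t$ be the larger of them and put $h(s)=\top$ if and only if $s\ge t$. In general, $h$ is provided by the prime ideal theorem, which says that distinct elements of a bounded distributive lattice are separated by a homomorphism onto $\mathbb B$ \cite[Ch.~10]{DP02}.

Define $\fA$ on the graph $G(\pi)$ by
\[
R^+=\{\bar a: h(\pi(R\bar a))=\top\},\qquad R^-=\{\bar a: h(\pi(\neg R\bar a))=\top\}.
\]
If $\bar a$ has two distinct non-adjacent entries, then $\pi(R\bar a)=0$, and $\pi(\neg R\bar a)=1$ by \eqref{eq:conv}. So $\fA$ is a split structure. Every quantifier ranges over the same finite set in $\pi$ as in $\fA$, and $h$ preserves finite sums and products. By induction, $\fA\models\phi(\bar a)$ if and only if $h(\pi\ext{\phi(\bar a)})=\top$, for all formulae $\phi$. Hence exactly one of $\psi$ and $\gamma$ holds in $\fA$.
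\end{proof}

\paragraph{Games.}
The \emph{one-sided game} on split structures $\fA,\fB$ has the moves of the Ehrenfeucht--Fra\"{\i}ss\'e game. In each of $m$ rounds, Spoiler picks an element of either structure and Duplicator picks an element of the other. Duplicator wins if, after each round, the tuples $\bar a$ and $\bar b$ picked so far in $\fA$ and $\fB$ satisfy
\[
\fA\models\lambda(\bar a)\ \Longrightarrow\ \fB\models\lambda(\bar b)
\qquad\text{for all literals $\lambda$.}
\]
We write $\fA\le_m\fB$ if she has a winning strategy.

\begin{lemma}[Game]\label{lem:game}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\fA\le_m\fB$ and $\fA\models\psi$, then $\fB\models\psi$.
\item The relation $\le_m$ is a preorder with finitely many equivalence classes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we show by induction on the subformulae $\phi$ of $\psi$ that $\fA\models\phi(\bar a)$ implies $\fB\models\phi(\bar b)$ whenever Duplicator can win from $(\bar a,\bar b)$ and the number of remaining rounds is at least the quantifier rank of $\phi$. This is clear for literals, $\land$ and $\lor$. For $\exists$, let Spoiler pick a witness in $\fA$. For $\forall$, let him pick an arbitrary element of $\fB$.

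For (b), copying moves gives reflexivity, and composing strategies gives transitivity. Over a finite relational signature, classical equivalence up to quantifier rank $m$ has finitely many classes, and within each class Duplicator wins the ordinary $m$-round game (the Ehrenfeucht--Fra\"{\i}ss\'e theorem, see \cite{EF99}). She then also wins the one-sided game, in both directions.
\end{proof}

\paragraph{Saturation.}
A structure is \emph{$\omega$-saturated} if it has the following property. Given a set of first-order conditions on a finite tuple of variables, with finitely many parameters in total, if each finite subset is satisfied by some tuple, then one tuple satisfies the whole set. Every structure has an $\omega$-saturated elementary extension \cite[Sect.~5.1]{CK90}.

\paragraph{Matchings.}
A \emph{matching} in a graph is a set of disjoint edges, and it \emph{covers} their endpoints. One side of a bipartite graph satisfies \emph{Hall's condition} if, for all $n\ge 1$, any $n$ vertices on that side have at least $n$ neighbours altogether. By Hall's theorem \cite{Hal35}, each finite set of vertices on that side is then covered by a finite matching. We need the two-sided version due to Mendelsohn and Dulmage \cite{MD58}, and include its proof.

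\begin{lemma}[Matching]\label{lem:matching}
If both sides of a bipartite graph satisfy Hall's condition, then every finite set of vertices is covered by a finite matching.
\end{lemma}

\begin{proof}
Let $S_1$ and $S_2$ be the parts of the set on the two sides, and let $M_1$ and $M_2$ be finite matchings that cover them. Among the matchings $M\subseteq M_1\cup M_2$ that cover $S_1$, take one with as many edges of $M_2$ as possible. Suppose that it misses $v\in S_2$, and let $uv$ be the edge of $M_2$ at $v$. Remove from $M$ its edge at $u$, if there is one, and insert $uv$. The new matching still covers $S_1$. It has more edges of $M_2$, because $uv$ is the only edge of $M_2$ at $u$. This contradicts the choice of $M$.
\end{proof}

\subsection{Proof of Gaifman's Theorem}

The theorem reduces to the following statement about two structures.

\begin{proposition}[Transfer]\label{prop:transfer}
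Let $\fA$ and $\fB$ be $\omega$-saturated split structures such that every basic local sentence true in $\fA$ is true in $\fB$. Then $\fA\le_m\fB$.
\end{proposition}

We first carry out the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All models and implications in this proof refer to split structures. Let $\fA\models\psi$, and let $\Gamma$ be the set of basic local sentences true in $\fA$. We claim that $\Gamma$ implies $\psi$. Indeed, let $\fB\models\Gamma$. Passing to elementary extensions, we may assume that $\fA$ and $\fB$ are $\omega$-saturated. Then $\fB\models\psi$ by Proposition~\ref{prop:transfer} and Lemma~\ref{lem:game}(a). By compactness, some finite conjunction of sentences in $\Gamma$ already implies $\psi$.

Thus every model of $\psi$ satisfies a local sentence that implies $\psi$. By compactness again, $\psi$ implies a finite disjunction $\gamma$ of such sentences. So $\psi$ and $\gamma$ hold in the same split structures, and the Threshold Lemma applies.
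\end{proof}

It remains to prove Proposition~\ref{prop:transfer}. Fix $\fA$ and $\fB$ as in its statement. Let $H$ be the bipartite graph that has the components of $\fA$ on the left, the components of $\fB$ on the right, and an edge from $\fC$ to $\fD$ whenever $\fC\le_m\fD$. We show in three steps that
\begin{enumerate}[label=(\roman*)]
\item local formulae provide edges of $H$;
\item basic local sentences provide Hall's condition on both sides of $H$;
\item a suitable matching in $H$ provides a winning strategy on $\fA,\fB$.
\end{enumerate}

\subsection{Comparing Components}

For tuples $\bar a$ in $\fA$ and $\bar b$ in $\fB$ of equal length, we write $\bar a\preceq\bar b$ if every local formula that holds of $\bar a$ in $\fA$ also holds of $\bar b$ in $\fB$.

\begin{lemma}[Step (i)]\label{lem:edges}
If $a\preceq b$, then the components $\fC$ of $a$ and $\fD$ of $b$ satisfy $\fC\le_m\fD$.
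\end{lemma}

\begin{proof}
Duplicator maintains $(a,\bar c)\preceq(b,\bar e)$, where $\bar c$ and $\bar e$ are the elements picked so far in $\fC$ and $\fD$. This holds at the start, and it implies her winning condition since literals are local formulae.

\emph{Case 1 (Spoiler picks $c$ in $\fC$).}
Let $r=d(a,c)$. It suffices to find $y\in B_r(b)$ such that $\fB\models\theta(b,\bar e,y)$ for all local $\theta$ with $\fA\models\theta(a,\bar c,c)$. These formulae are closed under conjunction, so by saturation we only need to find $y$ for each $\theta$ separately. The local formula $\exists y{\in}B_r(x)\,\theta(x,\bar z,y)$ holds of $(a,\bar c)$, hence of $(b,\bar e)$, and this gives $y$.

\emph{Case 2 (Spoiler picks $e$ in $\fD$).}
Let $r=d(b,e)$. It suffices to find $y\in B_r(a)$ such that $\fA\not\models\theta(a,\bar c,y)$ for all local $\theta$ with $\fB\not\models\theta(b,\bar e,e)$. These formulae are closed under disjunction, so again we may treat each $\theta$ separately. The local formula $\forall y{\in}B_r(x)\,\theta(x,\bar z,y)$ fails for $(b,\bar e)$, hence for $(a,\bar c)$, and this gives $y$.
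\end{proof}

\subsection{Hall's Condition}

A basic local sentence demands the same formula of all its witnesses, so it cannot ask for a partner for each of $n$ given components. It can, however, ask for $n$ components that are each a partner of \emph{some} given one, and this is all that Hall's condition requires.

\begin{lemma}[Step (ii)]\label{lem:hall}
Both sides of $H$ satisfy Hall's condition.
\end{lemma}

\begin{proof}
\emph{Left side.}
Let $a_1,\dots,a_n$ lie in distinct components of $\fA$. Let $\Theta$ be the set of local formulae $\theta(x)$ that hold of every $a_i$; it is closed under conjunction. For $\theta\in\Theta$ and all sufficiently large $r$,
\[
\Esc(y_1,\dots,y_n)\bigwedge_{j\le n}\theta(y_j)
\]
is a basic local sentence. It is true in $\fA$, as witnessed by the $a_i$, and therefore in $\fB$. By saturation, $\fB$ has elements $b_1,\dots,b_n$ that are $r$-scattered for all $r$ and satisfy all of $\Theta$. In particular, they lie in distinct components.

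For each $j$ there is an $i$ with $a_i\preceq b_j$. Otherwise, choose for each $i$ a local formula $\theta_i$ that holds of $a_i$ and fails for $b_j$. Then $\bigvee_i\theta_i$ belongs to $\Theta$ and fails for $b_j$, a contradiction. By Lemma~\ref{lem:edges}, the components of the $b_j$ are $n$ neighbours of the components of the $a_i$.

\emph{Right side.}
Let $b_1,\dots,b_n$ lie in distinct components of $\fB$. Now let $\Theta$ be the set of local formulae $\theta(x)$ that fail for every $b_i$; it is closed under disjunction. For $\theta\in\Theta$ and all sufficiently large $r$, the basic local sentence
\[
\Asc(y_1,\dots,y_n)\bigvee_{j\le n}\theta(y_j)
\]
is false in $\fB$, and therefore in $\fA$. By saturation, $\fA$ has elements $a_1,\dots,a_n$ in distinct components that satisfy no formula of $\Theta$.

For each $j$ there is an $i$ with $a_j\preceq b_i$. Otherwise, choose local formulae $\theta_i$ that hold of $a_j$ and fail for $b_i$. Then $\bigwedge_i\theta_i$ belongs to $\Theta$ and holds of $a_j$, a contradiction. Lemma~\ref{lem:edges} again gives $n$ neighbours.
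\end{proof}

\subsection{The Winning Strategy}

In the classical setting, Duplicator can choose partners for components as the game goes along. In the one-sided game this may fail.

\begin{example}
Let $\Lambda=\{U\}$ for a unary symbol $U$. Let $\fA$ and $\fB$ both consist of two isolated elements $a,a'$, with $U^+=\{a'\}$. Then $a\preceq a'$. But if Duplicator answers $a$ in $\fA$ by $a'$ in $\fB$, she has used up the only partner of $a'$, and Spoiler wins by picking $a'$ in $\fA$.
\end{example}

The remedy is to match in advance all components that might run out of partners.

\begin{proof}[Proof of Proposition~\ref{prop:transfer} (Step (iii))]
Call a vertex of $H$ \emph{rare} if it has finitely many neighbours. There are only finitely many rare vertices. Otherwise, by Lemma~\ref{lem:game}(b), infinitely many rare vertices on one side would be equivalent under $\le_m$. They would all have the same finite set of neighbours, contrary to Hall's condition. By Lemmas~\ref{lem:hall} and~\ref{lem:matching}, some finite matching $M$ covers all rare vertices.

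Duplicator starts with $M$ and enlarges it during the game. Whenever Spoiler picks an element in a component that $M$ does not yet cover, this component is not rare. It thus has a neighbour not covered by $M$, and she adds the corresponding edge to $M$. For each pair $(\fC,\fD)\in M$, she runs a separate play of the game on $\fC,\fD$ according to a winning strategy, and uses it to answer all moves in $\fC$ or $\fD$. None of these plays exceeds $m$ rounds.

To see that she wins, consider a literal that holds of some of the elements picked in $\fA$.

\emph{Case 1 (the arguments lie in one component $\fC$).}\footnote{If nullary relation symbols are admitted, all components inherit them, and their literals fall under this case.}
Their counterparts were picked in the play on the pair $(\fC,\fD)\in M$, so they satisfy the literal too.

\emph{Case 2 (the arguments meet two components).}
Since $M$ is a matching, their counterparts meet two components of $\fB$. On such tuples, equalities are false and inequalities are true, and by \eqref{eq:split}, atoms are false and negated atoms are true. So the literal has the same truth value on both sides.
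\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
It matters that Duplicator chooses $M$ before any element has been picked. Free variables would prescribe edges that need not extend to a suitable matching. This agrees with the fact that the theorem fails for formulae with free variables \cite[Sect.~5.1]{BGN23}.
\end{remark}

\section{Strengthening the Normal Form}\label{sec:strong}

Our proof has produced a local sentence $\gamma$ that agrees with $\psi$ on all split structures and uses only signed symbols of $\psi$. The remaining results follow directly from these two properties.

\begin{corollary}[Lattice semirings]
From a sentence $\psi\in\FO(\tau)$ one can compute a local sentence that is lattice-equivalent to $\psi$ and uses only signed relation symbols that occur in $\psi$.
\end{corollary}

\begin{proof}
Enumerate all formal proofs, in a complete calculus for first-order logic, from the sentence that axiomatises split structures. Stop at a proof that $\psi$ is equivalent to a local sentence over $\Lambda$. Since $\gamma$ exists, the search terminates by G\"odel's completeness theorem. Its output is lattice-equivalent to $\psi$ by the Threshold Lemma.
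\end{proof}

The same device is used in \cite{GS26} to make a game-based normal form effective. We next return to classical structures, where an occurrence of a relation symbol is \emph{positive} or \emph{negative} according to whether an even or odd number of negations governs it.

\begin{corollary}[No added negations]
Over finite and infinite $\tau$-structures, every first-order sentence $\psi$ has a classical Gaifman normal form in which, outside distance formulae, a relation symbol occurs positively (negatively) only if it does so in $\psi$.
\end{corollary}

\begin{proof}
A $\tau$-structure becomes a split structure if we take its Gaifman graph for $G$, each relation $R$ for $R^+$, and its complement for $R^-$. Hence $\psi$ and $\gamma$ are classically equivalent. Now express the ball and scattered quantifiers of $\gamma$ by distance formulae, and write each universal basic local sentence with formula $\theta$ as the negation of the existential one with formula $\neg\theta$. Outside distance formulae, this changes the number of negations above each literal by an even number.
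\end{proof}

\begin{remark}
If $\psi=\exists x_1\dots\exists x_m\,\phi$ with $\phi$ quantifier-free, then existential basic local sentences suffice, as was also shown in \cite{BGN23}. Indeed, suppose that only these sentences pass from $\fA$ to $\fB$. Lemma~\ref{lem:edges} and the left half of Lemma~\ref{lem:hall} remain valid. By Hall's theorem, a matching covers the components of a tuple witnessing $\psi$ in $\fA$, and playing along this matching yields a witness in $\fB$. The compactness argument is unchanged.
\end{remark}

\section{Conclusion}

Gaifman's theorem for min-max and lattice semirings comes down to a matching problem between connected components. Existential basic local sentences give Hall's condition on one side, and universal ones give it on the other. The exchange procedures of \cite{BGN23}, which combine witnesses taken from different tuples, correspond here to the theorems of Hall and of Mendelsohn and Dulmage. Saturation takes over the work of clustering and of choosing radii.

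The price is that we obtain no bounds on the radii or on the size of the normal form, and it would be interesting to see which bounds a finite version of the matching argument yields. Our proof also does not settle the question from \cite{BGN23} whether the theorem extends to all semirings in which both operations are idempotent. The Threshold Lemma needs homomorphisms into $\mathbb B$ that separate all elements, and only lattice semirings have these.

\begin{thebibliography}{99}

\bibitem{BGN23}
C.~Bizi\`ere, E.~Gr\"adel, and M.~Naaf.
Locality theorems in semiring semantics.
In \emph{MFCS 2023}, LIPIcs 272, pages 20:1--20:15, 2023.
Section numbers refer to the full version, arXiv:2303.12627.

\bibitem{CK90}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}. North-Holland, 3rd edition, 1990.

\bibitem{DP02}
B.~A. Davey and H.~A. Priestley.
\emph{Introduction to Lattices and Order}. Cambridge University Press, 2nd edition, 2002.

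\bibitem{DGKS06}
A.~Dawar, M.~Grohe, S.~Kreutzer, and N.~Schweikardt.
Approximation schemes for first-order definable optimisation problems.
In \emph{LICS 2006}, pages 411--420, 2006.

\bibitem{Dit13}
P.~Dittmann.
Ultraproducts as a tool for first-order inexpressibility in the finite and infinite.
arXiv:1310.3137, 2013.

\bibitem{DT26}
J.~Dreier and S.~Toru\'nczyk.
A rank-preserving locality theorem.
arXiv:2606.23180, 2026.

\bibitem{EF99}
H.-D. Ebbinghaus and J.~Flum.
\emph{Finite Model Theory}. Springer, 2nd edition, 1999.

\bibitem{Gai82}
H.~Gaifman.
On local and non-local properties.
In \emph{Proceedings of the Herbrand Symposium, Logic Colloquium '81}, pages 105--135. North-Holland, 1982.

\bibitem{GM21}
E.~Gr\"adel and L.~Mrkonji\'c.
Elementary equivalence versus isomorphism in semiring semantics.
In \emph{ICALP 2021}, LIPIcs 198, 2021.

\bibitem{GT17}
E.~Gr\"adel and V.~Tannen.
Semiring provenance for first-order model checking.
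arXiv:1712.01980, 2017.

\bibitem{GKT07}
T.~J. Green, G.~Karvounarakis, and V.~Tannen.
Provenance semirings.
In \emph{PODS 2007}, pages 31--40, 2007.

\bibitem{GS26}
M.~Grohe and N.~Schweikardt.
A rank-preserving Gaifman normal form.
arXiv:2606.11993, 2026.

\bibitem{GW04}
M.~Grohe and S.~W\"ohrle.
An existential locality theorem.
\emph{Annals of Pure and Applied Logic}, 129:131--148, 2004.

\bibitem{Hal35}
P.~Hall.
On representatives of subsets.
\emph{Journal of the London Mathematical Society}, 10:26--30, 1935.

\bibitem{LTW15}
S.~Lindell, H.~Towsner, and S.~Weinstein.
Infinitary methods in finite model theory.
In \emph{Logic Without Borders}. De Gruyter, 2015.

\bibitem{Lop22}
A.~Lopez.
When locality meets preservation.
In \emph{LICS 2022}, 2022. arXiv:2204.02108.

\bibitem{MD58}
N.~S. Mendelsohn and A.~L. Dulmage.
Some generalizations of the problem of distinct representatives.
\emph{Canadian Journal of Mathematics}, 10:230--241, 1958.

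\end{thebibliography}

\end{document}
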